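\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bS}{\overline{S}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\title{Which ergodic processes keep their energy\\ under the scattering transform?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An audio texture, or any other signal modelled by a stationary process, is often observed only once. A representation of the process is then useful only if it can be estimated from one long realization. The scattering transform of Mallat \cite{mallat} is a natural candidate. It iterates wavelet transforms and moduli, and averages each resulting process over a window of size $2^J$. If the process is ergodic, every single average converges to its expectation when $J$ grows.

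There are however infinitely many coefficients, and new ones appear at each scale. The transform is called \textit{mean-square consistent} when the sum of all their variances goes to zero. Mallat showed that this happens exactly when the expected coefficients carry the whole energy of the process \cite[Section 4]{mallat}. He observed it numerically for a large class of ergodic processes, and conjectured it for Gaussian processes with integrable autocovariance. His observation raises a general question, in which nothing is assumed about the form of the law: which ergodic processes are consistent? Is ergodicity enough, and if not, is one of the classical mixing conditions?

To our knowledge, this question has remained open. Energy conservation is now well understood for a fixed window. Waldspurger \cite{waldspurger} proved that the energy of smooth signals decays exponentially with depth. Further rates are given in \cite{wgb,fg}, and Getter \cite{getter} removed the admissibility conditions on the filters. These results do not tell whether the energy ends up in the means or in the fluctuations when $J\to\infty$. This limit is studied for deterministic signals in \cite{gt}, and expected scattering is known to preserve the energy of random vectors of fixed finite dimension \cite{mw}.

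In the present work, we answer the question for processes on $\R$. Informally, we show that the energy missed by the expected coefficients is, up to a constant factor, the covariance between the scattering transforms of two long adjacent pieces of the signal. This gives a necessary and sufficient condition for consistency (Theorem \ref{thm:main}). We then locate the property among the mixing conditions.
\begin{itemize}
\item Every strongly mixing process with finite variance is consistent. No mixing rate and no higher moment are required (Theorem \ref{thm:mixing}).
\item Ergodicity is not enough. There is a process with values $\pm1$, exponentially decaying autocovariance and trivial tail field, whose expected coefficients keep an arbitrarily small part of its energy (Theorem \ref{thm:counter}).
\end{itemize}

The main tool is the idea on which \cite{waldspurger} rests: after a modulus, a positive low-pass filter collects at least as much energy as any of its frequency shifts. There, it bounds the depth that the energy can reach. Here, it bounds how far the energy can travel in time, and over how many paths it can spread when the window doubles. These two bounds feed an entropy argument.

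Section \ref{s:scattering} defines the transform and recalls what we need about it. Section \ref{s:statement} states the main theorem, and Section \ref{s:principle} reduces it to a few lemmas. Section \ref{s:mixing} deals with mixing processes. The lemmas are proved in Section \ref{s:lemmas}.

\section{The scattering transform\label{s:scattering}}

We write $\hat f(\omega)=\int f(t)e^{-2\pi i\omega t}dt$, and $\|\cdot\|$ for $L^2$ and $\ell^2$ norms. The constants $c,C>0$ may change from line to line; they depend only on the filters. Logarithms are natural.

\subsection{Definition}

We fix a wavelet $\psi$ and a real low-pass filter $\phi$, and set $\psi_j(t)=2^{-j}\psi(2^{-j}t)$ and $\phi_J(t)=2^{-J}\phi(2^{-J}t)$. As in \cite{mallat}, $\psi$ and $\phi$ are of class $C^2$, their derivatives of order $0,1,2$ are $O((1+|t|)^{-3})$, the functions $\hat\psi$ and $\hat\phi$ are real, $\hat\phi(0)=1$, and
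\begin{equation}\label{eq:lp}
\forall\omega\in\R\qquad \hat\phi(\omega)^2+\frac12\sum_{j\leq0}\big(\hat\psi_j(\omega)^2+\hat\psi_j(-\omega)^2\big)=1 .
\end{equation}
The regularity assumption implies
\begin{equation}\label{eq:decay}
|\hat\psi(\omega)|+|\hat\psi'(\omega)|+|\hat\phi(\omega)|+|\hat\phi'(\omega)|\leq C(1+|\omega|)^{-2}.
\end{equation}
We add the two conditions of \cite{waldspurger}. First, for each $\omega>0$, $|\hat\psi_j(-\omega)|\leq|\hat\psi_j(\omega)|$ for all $j\in\Z$, with strict inequality for some $j$. Second, $\hat\psi(\omega)=O(|\omega|^{1+\epsilon})$ at zero for some $\epsilon>0$. Analytic Meyer wavelets satisfy all these hypotheses.

A \textit{path} is a finite sequence $p=(j_1,\dots,j_m)$ of integers. Its length is $|p|=m$, and $p+q$ denotes concatenation. Let $\PP$ be the set of all paths, and $\PP_J$ the set of those whose entries are at most $J$; both contain the empty path. For real $f$, we set
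\[
U[\emptyset]f=f,\qquad U[p+(j)]f=|U[p]f\star\psi_j|,\qquad S_J[p]f=U[p]f\star\phi_J .
\]
We view $S_Jf=(S_J[p]f)_{p\in\PP_J}$ as a function with values in $\ell^2(\PP_J)$, and write $|S_Jf(t)|$ for its norm at time $t$.

\subsection{Norm preservation and change of scale}

We will use the following form of the exponential decay.

\begin{thm}[{\cite[Theorem 3.1]{waldspurger}}]\label{thm:decay}
There exist $r>0$ and $a>1$ such that, for all real $f\in L^2(\R)$ and $m\geq2$,
\[
\sum_{p\in\PP_0,\,|p|=m}\|U[p]f\|^2\leq\int_\R|\hat f(\omega)|^2\Big(1-e^{-2\omega^2/(ra^m)^2}\Big)d\omega .
\]
\end{thm}

With \eqref{eq:lp} and a dilation, it gives $\|S_Jf\|=\|f\|$ for every $J$. The map $S_J$ is also nonexpansive \cite{mallat}.

For $l\leq L$, let $\QQ_{l,L}$ be the set of paths in $\PP_L$ that are empty or have a first entry larger than $l$. Each element of $\PP_L$ is uniquely of the form $p+q$, with $p\in\PP_l$ and $q\in\QQ_{l,L}$. By \eqref{eq:lp}, real functions satisfy $\|y\star\phi_l\|^2=\|y\star\phi_L\|^2+\sum_{l<j\leq L}\|y\star\psi_j\|^2$. Grouping the paths $q$ by their first entry, we get
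\begin{equation}\label{eq:split}
\sum_{q\in\QQ_{l,L}}\|S_L[q]y\|^2=\|y\star\phi_l\|^2,\qquad
\sum_{q\in\QQ_{l,L}}\|S_L[q]y-S_L[q]z\|^2\leq\|(y-z)\star\phi_l\|^2 .
\end{equation}

As in \cite{mallat}, we also consider the vector of norms
\[
A_Jf=\big(\|S_J[p]f\|\big)_{p\in\PP_J}.
\]
The map $A_J$ is translation invariant, norm preserving and nonexpansive. For $l\leq L$, \eqref{eq:split} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:monotone}
\langle A_Lf,A_Lg\rangle\leq\langle A_lf,A_lg\rangle,\qquad \|A_Lf-A_Lg\|\leq\|S_lf-S_lg\| .
\end{equation}
Finally, let $g$ be the product of $f$ by an indicator function, and let $\Phi$ be $S_J$ or $A_J$. Expanding the inequality $\|\Phi f-\Phi g\|^2\leq\|f\|^2-\|g\|^2$ yields
\begin{equation}\label{eq:piece}
\langle\Phi f,\Phi g\rangle\geq\|g\|^2 .
\end{equation}

\subsection{Stationary processes and consistency}

All processes are real, measurable, strictly stationary and square integrable. The \textit{expected scattering transform} of $X$ is $\bS X=(\E\,U[p]X(0))_{p\in\PP}$. For an interval $I$, we write $X_I=X1_I$.

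For a fixed path $p$, we have $|U[p]f-U[p]g|\leq|f-g|\star\theta$, where $\theta$ is the convolution of the $|\psi_{j_k}|$. We compare $X_I$ with $X$ inside $I$, and with $0$ outside. Since $\theta$ is integrable, Minkowski's inequality gives
\begin{equation}\label{eq:finite}
\E\|U[p]X_I-1_IU[p]X\|^2=o(|I|)\qquad\text{when }|I|\to\infty .
\end{equation}
The same holds for $S_l[p]$, with $l$ fixed.

The windowed transform satisfies $\E|S_JX(0)|^2=\E X^2$. This identity appears in \cite{mallat} under an admissibility condition; in our setting, it follows from Lemma \ref{lem:local} below by letting $|I|\to\infty$. The total variance is therefore
\[
V_J(X)=\sum_{p\in\PP_J}\E\big|S_J[p]X(0)-\bS X(p)\big|^2=\E X^2-\sum_{p\in\PP_J}\bS X(p)^2 .
\]
When $J\to\infty$, it decreases to the \textit{lost energy}
\[
D(X)=\E X^2-\|\bS X\|^2 .
\]
We say that $X$ is \textit{consistent} if $D(X)=0$.

\section{Theorem statement\label{s:statement}}

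We take the pieces of $X$ of length $2^J$ on both sides of the origin, and compute their normalized scattering norms:
\[
a_J^-(X)=2^{-J/2}A_JX_{[-2^J,0)},\qquad a_J^+(X)=2^{-J/2}A_JX_{[0,2^J)} .
\]
These two random vectors have the same law, and $\E\|a_J^\pm(X)\|^2=\E X^2$. Their \textit{overlap} and their \textit{covariance} are
\[
\gamma_J(X)=\E\langle a_J^-(X),a_J^+(X)\rangle,\qquad
\Gamma_J(X)=\gamma_J(X)-\|\E a_J^+(X)\|^2 .
\]

\begin{thm}\label{thm:main}
There exists $c>0$, depending only on $\psi$ and $\phi$, such that every ergodic process $X$ satisfies
\[
c\,D(X)\;\leq\;\liminf_{N\to\infty}\frac1N\sum_{J=0}^{N-1}\Gamma_J(X)\;\leq\;\limsup_{J\to\infty}|\Gamma_J(X)|\;\leq\;D(X).
\]
In particular, $X$ is consistent if and only if $\Gamma_J(X)\to0$.
\end{thm}

The substance of the theorem is the first inequality. Consistency is a concentration property, and decorrelation is in general much weaker than concentration. For the scattering transform, the two turn out to be equivalent: energy can be lost only if the past and the future keep exciting the same random set of paths, at arbitrarily large scales.

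Since $a_J^-$ depends only on the past and $a_J^+$ only on the future, the criterion can be checked with a single covariance inequality. The theorem gives no rate for the decay of $V_J$, and we do not treat random fields in higher dimension.

\section{Principle of the proof\label{s:principle}}

The first lemma is the form in which we use the frequency shifts of \cite[Lemma 4.1]{waldspurger}, an inequality which goes back to \cite{mallat}. All the other lemmas depend on it.

\begin{lem}\label{lem:shift}
For every nonnegative $u\in L^2(\R)$ and every $l\in\Z$,
\[
\int_\R\frac{|\hat u(\omega)|^2}{(1+2^l|\omega|)^2}\,d\omega\leq C\|u\star\phi_l\|^2 .
\]
\end{lem}

It implies that $S_l$ is local at scale $2^l$, although its depth is infinite.

\begin{lem}\label{lem:local}
For every process $X$ and every interval $I$ with $|I|\geq2^l$,
\[
\E\|S_lX_I-1_IS_lX\|^2\leq C\,(2^l/|I|)^{1/3}\,|I|\,\E X^2 .
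\]
\end{lem}

Locality allows us to compare the mean of $a_J^+$ with the expected coefficients.

\begin{lem}\label{lem:mean}
For every nonnegative process $Y$ and all integers $J$ and $k\geq0$,
\[
\|\E a_J^+(Y)\|^2\leq C2^{-k/3}\,\E Y^2+C2^k\|\bS Y\|^2 .
\]
\end{lem}

The central step is that adjacent pieces always overlap, whatever the process.

\begin{prop}\label{prop:overlap}
There exists $c>0$ such that every nonnegative ergodic process $Y$ satisfies
\[
\liminf_{N\to\infty}\frac1N\sum_{J=0}^{N-1}\gamma_J(Y)\geq c\,\E Y^2 .
\]
\end{prop}

\subsection{From the overlap to the theorem}

Let $v_J=\E\|a_J^+(X)-\E a_J^+(X)\|^2$, so that $|\Gamma_J(X)|\leq v_J$. Let $X'$ be an independent copy of $X$, and $I=[0,2^J)$. For $l\leq J$, \eqref{eq:monotone} gives
\[
2v_J=\E\|a_J^+(X)-a_J^+(X')\|^2\leq2^{-J}\,\E\|S_lX_I-S_lX'_I\|^2 .
\]
By Lemma \ref{lem:local}, the right side tends to $2V_l(X)$ when $J\to\infty$. As $l$ is arbitrary,
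\begin{equation}\label{eq:var}
\limsup_{J\to\infty}v_J\leq D(X).
\end{equation}
This proves the last inequality of the theorem. The middle one is obvious.

For the first one, set $Y_p=U[p]X$. These processes are ergodic, so their spectral measure has mass $(\E Y_p)^2$ at zero. By \eqref{eq:lp}, $\sum_{j\in\Z}\E|Y_p\star\psi_j|^2=\E Y_p^2-(\E Y_p)^2$. By induction on $m$,
\begin{equation}\label{eq:layer}
D(X)\leq\E X^2-\sum_{|p|<m}\bS X(p)^2=\sum_{|p|=m}\E Y_p^2\leq\E X^2 .
\end{equation}

Let $F$ be a finite set of paths of length $m\geq1$, and let $J$ be so large that $F\subset\PP_J$. For $p\in F$, consider the coordinates of $a_J^\pm(X)$ indexed by the paths that begin with $p$. These blocks are disjoint. By \eqref{eq:finite} and nonexpansiveness, the block of $p$ differs from $a_J^\pm(Y_p)$ by $o(1)$ in mean square.

Write $\beta_{J,p}=\|\E a_J^+(Y_p)\|^2$. Up to $o(1)$, the block of $p$ contributes $\gamma_J(Y_p)-\beta_{J,p}$ to $\Gamma_J(X)$, and $\E Y_p^2-\beta_{J,p}$ to $v_J$. The covariance of the remaining coordinates is at least minus their variance. With \eqref{eq:var}, we obtain
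\[
\Gamma_J(X)\geq\sum_{p\in F}\big(\gamma_J(Y_p)+\E Y_p^2-2\beta_{J,p}\big)-D(X)-o(1).
\]
We average over $J$, apply Proposition \ref{prop:overlap} and Lemma \ref{lem:mean} to each $Y_p$, and let $F$ increase to the set of all paths of length $m$. By \eqref{eq:layer},
\[
\liminf_{N\to\infty}\frac1N\sum_{J<N}\Gamma_J(X)\geq c\,D(X)-C2^{-k/3}\,\E X^2-C2^k\sum_{|p|\geq m}\bS X(p)^2 .
\]
Letting $m\to\infty$, then $k\to\infty$, proves Theorem \ref{thm:main}.

\subsection{Why adjacent pieces overlap\label{ss:entropy}}

We now prove Proposition \ref{prop:overlap}. The idea is to draw a path at random according to its energy, and to measure how much it reveals about the realization. If adjacent pieces excite disjoint sets of paths, doubling the length of the piece lowers this information by $\log2$. Enlarging the averaging window cannot restore it at the same speed, and information cannot become negative. This scheme is reminiscent of Tao's entropy decrement argument \cite{tao}.

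We may assume $\E Y^2=1$. Let $x$ denote the point of the underlying probability space, and $\mathbb P$ its law. For an interval $I$ and $L\geq0$, define a probability measure on pairs $(x,p_L)$, with $p_L\in\PP_L$, by
\begin{equation}\label{eq:mu}
\mu_I(dx,p)=|I|^{-1}\,\|S_L[p]Y_I(x)\|^2\,\mathbb P(dx).
\end{equation}
For $0\leq l\leq L$, let $p_l$ be the longest prefix of $p_L$ that belongs to $\PP_l$. By \eqref{eq:split}, the law of $(x,p_l)$ is given by \eqref{eq:mu} with $l$ in place of $L$. We write $p_{l+1}=p_l+q_l$, with $q_l\in\QQ_{l,l+1}$.

Each extension $q_l$ has bounded entropy. This is where the exponential decay comes in.

\begin{lem}\label{lem:cost}
There exist a constant $B$ and probabilities $\kappa_l$ on $\QQ_{l,l+1}$, depending only on the filters, such that $\E_{\mu_I}\log^2\kappa_l(q_l)\leq B^2$ for all $I$ and $l$.
\end{lem}

Let $H$ denote Shannon entropy. For $|I|=2^J$, we consider the conditional mutual information under $\mu_I$:
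\begin{equation}\label{eq:info}
\II(J,L)=H(p_L|p_0)-H(p_L|p_0,x)=\sum_{l=0}^{L-1}\big(H(q_l|p_l)-H(q_l|p_l,x)\big).
\end{equation}
It is nonnegative, and finite by Lemma \ref{lem:cost}. By stationarity, it does not depend on the position of $I$. The last two lemmas describe its variation in each variable.

\begin{lem}\label{lem:refine}
For every $\epsilon>0$, there exists $C_\epsilon$, depending only on $\epsilon$ and the filters, such that
\[
\forall J\geq0,\ n\geq1\qquad \II(J,J+n)\leq\II(J,J)+\epsilon n+C_\epsilon .
\]
\end{lem}

\begin{lem}\label{lem:double}
There exists a sequence $\eta_J\to0$, depending on $Y$, such that
\[
\forall L\geq J\geq0\qquad \II(J+1,L)\leq\II(J,L)-\log2+C(L-J+1)\,\gamma_J(Y)^{1/8}+\eta_J .
\]
\end{lem}

Take $\epsilon=\frac14\log2$, and fix $n$ such that $C_\epsilon\leq\epsilon n$. Applying Lemma \ref{lem:refine} once, then Lemma \ref{lem:double} $n$ times with $L=J+n$, we get
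\[
\II(J+n,J+n)\leq\II(J,J)-\frac n2\log2+\sum_{i=J}^{J+n-1}\Big(C(n+1)\gamma_i(Y)^{1/8}+\eta_i\Big).
\]
We sum over $J=0,n,2n,\dots$ Since $\II(0,0)=0$ and $\II\geq0$,
\[
\liminf_{N\to\infty}\frac1N\sum_{i<N}\gamma_i(Y)^{1/8}\geq\frac{\log2}{2C(n+1)} .
\]
The right side does not depend on $Y$, and Jensen's inequality concludes the proof.

\section{The case of mixing processes\label{s:mixing}}

Let $\alpha(t)$ be the supremum of $|\mathbb P(G\cap G')-\mathbb P(G)\mathbb P(G')|$, over events $G$ determined by $X$ on $(-\infty,0]$ and $G'$ determined by $X$ on $[t,\infty)$. The process is \textit{strongly mixing} if $\alpha(t)\to0$. It is \textit{regular} if the tail field $\bigcap_t\sigma(X(s),s\leq t)$ is trivial. The following implications are classical (see \cite{bradley}):
\[
\text{strongly mixing}\ \Rightarrow\ \text{regular}\ \Rightarrow\ \text{mixing}\ \Rightarrow\ \text{ergodic}.
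\]
We show that the first of these properties implies consistency, and that the second does not.

\subsection{Strong mixing is sufficient}

\begin{thm}\label{thm:mixing}
Every strongly mixing process with $\E X^2<\infty$ is consistent.
\end{thm}

\begin{proof}
Davydov's inequality \cite{davydov} states that $|\Cov(\xi,\zeta)|\leq12\,\alpha(t)^{1/2}(\E\xi^4\,\E\zeta^4)^{1/4}$ for real variables determined by $X$ on $(-\infty,0]$ and on $[t,\infty)$ respectively. For $\ell^2$-valued variables of norm at most $M$, it implies
\[
|\E\langle\xi,\zeta\rangle-\langle\E\xi,\E\zeta\rangle|\leq12\sqrt3\,M^2\alpha(t)^{1/2}.
\]
Indeed, it suffices to treat finitely many coordinates. We then apply the scalar inequality to $\langle g,\xi\rangle$ and $\langle g,\zeta\rangle$, and average over a standard Gaussian vector $g$. (Hilbert-valued inequalities of this kind are due to Dehling and Philipp \cite{dp}.)

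Assume first that $|X|\leq M$, so that $\|a_J^\pm\|\leq M$. Replacing $[0,2^J)$ by $[t,2^J)$ changes $a_J^+$ by at most $M(t2^{-J})^{1/2}$. Hence $\limsup_J|\Gamma_J(X)|\leq12\sqrt3\,M^2\alpha(t)^{1/2}$ for every $t$, and $\Gamma_J(X)\to0$.

In general, the truncation $X^M=\max(-M,\min(X,M))$ is strongly mixing. By nonexpansiveness,
\[
|\Gamma_J(X)-\Gamma_J(X^M)|\leq2\big(\E X^2\;\E(X-X^M)^2\big)^{1/2}
\]
for all $J$. So $\Gamma_J(X)\to0$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Regularity is not sufficient}

\begin{thm}\label{thm:counter}
For every $\epsilon>0$, there exists a regular process $X$ with values in $\{-1,1\}$ such that
\[
\E X=0,\qquad|\E X(0)X(t)|\leq e^{-|t|}\quad(t\in\R),\qquad\|\bS X\|\leq\epsilon .
\]
Its total variance satisfies $V_J(X)\geq1-\epsilon^2$ for all $J$.
\end{thm}

The construction is hierarchical, in the tradition of Ornstein \cite{ornstein} and Feldman \cite{feldman}. The processes of one generation all switch between those of the previous generation, but at very different speeds.

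\begin{proof}
Call a process \textit{elementary} if it is a $\{-1,1\}$-valued function of a stationary irreducible finite Markov chain in continuous time, is centered, and has an autocovariance bounded by $e^{-|t|}$. We build finite families $\mathcal F_n$ of elementary processes. We denote by $P_n$ the average of their laws, and by $w_n$ the average of their expected scattering transforms.

We use the following form of the Banach--Saks theorem. If a sequence in the unit ball of $\ell^2$ converges coordinatewise to $w$, then $w$ is a norm limit of averages of finitely many of its terms.

\smallskip\noindent\textit{Construction.} A telegraph process with flip rate $\lambda\geq1$ is elementary, and its spectral density is at most $1/\lambda$. So each of its expected scattering coefficients tends to zero when $\lambda\to\infty$. We can thus form $\mathcal F_1$ with telegraph processes in such a way that $\|w_1\|\leq\epsilon/2$.

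Given $\mathcal F_n$, realize its members $X^1,\dots,X^N$ independently. Let $\iota(t)$ be an independent stationary index, redrawn uniformly in $\{1,\dots,N\}$ at the points of a Poisson process of rate $\lambda$. Set
\[
Z^\lambda(t)=X^{\iota(t)}(t).
\]
This process is elementary, since the $X^k$ are independent and centered. On an interval of length $T$, its law is within $\lambda T$ of $P_n$ in total variation. On signals bounded by $1$, and for $p\neq\emptyset$, the map $f\mapsto U[p]f(0)$ is a uniform limit of maps that depend only on a bounded interval. Therefore $\bS Z^\lambda\to w_n$ coordinatewise when $\lambda\to0$. We form $\mathcal F_{n+1}$ with finitely many processes $Z^\lambda$, such that $\lambda\leq2^{-n}/n$ for each of them and $\|w_{n+1}-w_n\|\leq\epsilon2^{-n-1}$.

On intervals of length $n$, the laws $P_{n+1}$ and $P_n$ are within $2^{-n}$ of each other. So $P_n$ converges in total variation on every bounded interval. The limits are compatible, and define a stationary process $X$ with right-continuous paths in $\{-1,1\}$. It is centered, and its autocovariance is bounded by $e^{-|t|}$. Moreover $w_n\to\bS X$ coordinatewise and $\|w_n\|\leq\epsilon$, so $\|\bS X\|\leq\epsilon$.

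\smallskip\noindent\textit{Regularity.} Fix $m\geq1$. For a time $t_m>0$ to be chosen, let
\[
\Delta_m(Z)=\sup_{F,G}\big|\E\big[(F(Z)-P_m(F))\,G(Z)\big]\big| .
\]
Here $|F|,|G|\leq1$, $F$ depends on the restriction of $Z$ to $[0,m]$, and $G$ on its restriction to $(-\infty,-t_m]$.

For $Z\in\mathcal F_{m+1}$, we have $|\E F(Z)-P_m(F)|\leq2\cdot2^{-m}$. Irreducible finite chains converge to equilibrium, so we can choose $t_m$ such that $\Delta_m\leq3\cdot2^{-m}$ on $\mathcal F_{m+1}$.

Now let $n>m$, and let $Z^\lambda\in\mathcal F_{n+1}$ be built from $X^1,\dots,X^N$. Condition on $\iota$ and on all the $X^k$ with $k\neq\iota(0)$. Then $G(Z^\lambda)$ is a function of $X^{\iota(0)}$ on $(-\infty,-t_m]$. Unless the index is redrawn during $[0,m]$, we also have $F(Z^\lambda)=F(X^{\iota(0)})$. Hence
\[
\Delta_m(Z^\lambda)\leq\max_k\Delta_m(X^k)+2\lambda m\leq\max_k\Delta_m(X^k)+2\cdot2^{-n}.
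\]
It follows that $\Delta_m\leq5\cdot2^{-m}$ on all the families $\mathcal F_n$ with $n>m$. The bound passes to $X$, first when $G$ depends on a bounded interval, then for all $G$ by approximation. In particular $|\Cov(F(X),G(X))|\leq10\cdot2^{-m}$.

By stationarity, and since $m$ is arbitrary, a tail event is independent of the restriction of $X$ to any bounded interval. It is thus independent of itself.
\end{proof}

\section{Proof of Lemmas\label{s:lemmas}}

\subsection{Proof of Lemma \ref{lem:shift}}

By dilation, we take $l=0$. Choose $b>0$ such that $|\hat\phi|\geq1/2$ on $[-b,b]$. Let $\theta\geq0$ be the Fej\'er kernel with $\hat\theta(\omega)=\max(0,1-|\omega|/b)$. Since $u$ and $\theta$ are nonnegative, $|u\star(\theta e^{2\pi i\delta\cdot})|\leq u\star\theta$ for every $\delta\in\R$. Therefore
\[
\frac14\int_{|\omega-\delta|\leq b/2}|\hat u(\omega)|^2d\omega\leq\|u\star\theta\|^2\leq4\|u\star\phi\|^2 .
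\]
We multiply by $(1+|\delta|)^{-2}$ and sum over $\delta\in b\Z$. \qed

\subsection{Proof of Lemma \ref{lem:local}}

\noindent\textit{Step 1: the energy density barely moves.} We claim that, for real $f\in L^2(\R)$, the function $h=|S_lf|^2-f^2$ satisfies
\begin{equation}\label{eq:density}
\forall\xi\in\R\qquad|\hat h(\xi)|\leq C4^l\xi^2\|f\|^2 .
\end{equation}
We take $l=0$. As $\|h\|_1\leq2\|f\|^2$, we may assume $|\xi|\leq1$.

Let $\Psi(\omega)$ be the vector with coordinates $\hat\phi(\omega)$ and $\hat\psi_j(\pm\omega)/\sqrt2$, for $j\leq0$. It is a real unit vector by \eqref{eq:lp}, and $\|\Psi'(\omega)\|\leq C(1+|\omega|)^{-1}$ by \eqref{eq:decay}. So
\[
0\leq1-\langle\Psi(\omega+\xi),\Psi(\omega)\rangle=\tfrac12\|\Psi(\omega+\xi)-\Psi(\omega)\|^2\leq\frac{C\xi^2}{(1+|\omega|)(1+|\omega+\xi|)} .
\]
For real $u$, set $h_u=|u\star\phi|^2+\sum_{j\leq0}|u\star\psi_j|^2-u^2$. Since $|u\star\psi_j|=|u\star\overline{\psi_j}|$,
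\[
|\hat h_u(\xi)|=\Big|\int\hat u(\omega+\xi)\overline{\hat u(\omega)}\big(\langle\Psi(\omega+\xi),\Psi(\omega)\rangle-1\big)d\omega\Big|
\leq C\xi^2\int\frac{|\hat u(\omega)|^2}{(1+|\omega|)^2}d\omega .
\]
This is always at most $C\xi^2\|u\|^2$. When $u\geq0$, Lemma \ref{lem:shift} improves the bound to $C\xi^2\|u\star\phi\|^2$.

The sum of the $h_{U[p]f}$, over $p\in\PP_0$ with $|p|<m$, telescopes. By Theorem \ref{thm:decay}, it converges to $h$ in $L^1$ when $m\to\infty$. Thus
\[
|\hat h(\xi)|\leq C\xi^2\Big(\|f\|^2+\sum_{p\neq\emptyset}\|S_0[p]f\|^2\Big)\leq C\xi^2\|f\|^2 .
\]

\smallskip\noindent\textit{Step 2: tails.} Let $K$ be a bounded interval and $d>0$. Mollifying an indicator function at scale $d$ gives a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $K$ and to $0$ at distance $\geq d$ from $K$. The Fourier transform of the indicator of an interval is bounded by $1/(\pi|\xi|)$, so $\int\xi^2|\hat\chi|\leq Cd^{-2}$. Since $\int h=0$, we have $\int(1-\chi)|S_lf|^2=\int(1-\chi)f^2-\int\chi h$. With \eqref{eq:density}, this gives
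\begin{equation}\label{eq:tail}
\int_{\dist(t,K)\geq d}|S_lf|^2\leq\int_{K^c}f^2+C4^ld^{-2}\|f\|^2 .
\end{equation}
Now assume $\E X^2=1$, and set $T=|I|$ and $\rho_I(t)=(1+\dist(t,I)/T)^{3/2}$. Then
\begin{equation}\label{eq:leak}
\E\int_{I^c}\rho_I\,|S_lX_I|^2\leq CT(2^l/T)^{2/3}.
\end{equation}
For the points at distance at most $T$ from $I$, we apply \eqref{eq:tail} with $d=(4^lT)^{1/3}$, and with $K$ equal to $I$ shortened by $d$ at both ends. (If $d\geq T/2$, the bound for these points is trivial.) For the points at distance between $2^iT$ and $2^{i+1}T$, we take $K=I$ and $d=2^iT$, and sum over $i\geq0$.

\smallskip\noindent\textit{Step 3: the inside of the interval.} Let $W$ be the union of $N$ consecutive intervals $I_i$ of length $T$. Write $f=X_W$ and $f_i=X_{I_i}$. By norm preservation and \eqref{eq:piece},
\[
\sum_i\int_{I_i}|S_lf-S_lf_i|^2\leq2\|f\|^2-2\sum_i\langle S_lf,1_{I_i}S_lf_i\rangle
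\leq2\|f\|\,\Big\|\sum_i1_{I_i^c}S_lf_i\Big\| .
\]
Since $\sum_i1/\rho_{I_i}\leq C$, the square of the last norm is at most $C\sum_i\int_{I_i^c}\rho_{I_i}|S_lf_i|^2$. By \eqref{eq:leak}, the expectation of the left side is therefore at most $CNT(2^l/T)^{1/3}$.

Keep only a finite set of paths in the left side. By \eqref{eq:finite}, we can then replace $S_l[p]f$ by $S_l[p]X$, at a cost $o(N)$. After this replacement, the $N$ terms have the same expectation. We divide by $N$, let $N\to\infty$, and let the set of paths increase to $\PP_l$. This gives
\[
\E\int_I|S_lX-S_lX_I|^2\leq CT(2^l/T)^{1/3}.
\]
Together with \eqref{eq:leak}, it proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:mean}}

Let $I=[0,2^J)$ and $l=J-k$. The first inequality of \eqref{eq:monotone}, applied to two independent copies of $Y_I$, shows that $\|\E A_JY_I\|\leq\|\E A_lY_I\|$. By Lemma \ref{lem:local},
\[
\|\E A_lY_I\|\leq\Big(\sum_{p\in\PP_l}\big(\E\|1_IS_l[p]Y\|\big)^2\Big)^{1/2}+C2^{-k/6}2^{J/2}(\E Y^2)^{1/2}.
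\]
Every $U[p]Y$ is nonnegative, so Minkowski's inequality gives
\[
\E\|1_IS_l[p]Y\|\leq\bS Y(p)\int_\R\|1_I\,\phi_l(\cdot-s)\|\,ds .
\]
We cut $I$ into $2^k$ intervals of length $2^l$. By the decay of $\phi$, each of them contributes at most $C2^{l/2}$ to the integral, which is thus at most $C2^{k/2}2^{J/2}$. \qed

\subsection{Proof of Lemma \ref{lem:cost}}

Given $x$ and $p_l=p$, the extension $q_l$ has law $\|S_{l+1}[q]y\|^2/\|y\star\phi_l\|^2$, where $y=U[p]Y_I\geq0$. We bound the conditional second moment for every nonnegative $y\in L^2(\R)$. By dilation and homogeneity, we take $l+1=0$ and $\|y\star\phi_{-1}\|=1$.

An element of $\QQ_{-1,0}$ is either empty or of the form $(0,j_1,\dots,j_m)$, with $m\geq0$ and $j_k\leq0$. We define a probability by
\[
\kappa(\emptyset)=\frac12,\qquad\kappa(0,j_1,\dots,j_m)=\frac14\prod_{k=1}^m2^{j_k-2}.
\]
It suffices to bound the $L^2$ norm of $\sum_k(2-j_k)$ for the weights $\|S_0[(j_1,\dots,j_m)]u\|^2$, where $u=|y\star\psi|$.

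By \eqref{eq:decay} and Lemma \ref{lem:shift}, $\|u\|+\|u'\|\leq C$. Theorem \ref{thm:decay}, and the fact that a modulus does not increase the size of a derivative, then give for all $k\geq0$
\[
\sum_{p\in\PP_0,\,|p|=k}\|U[p]u\|^2\leq Ca^{-2k},\qquad\sum_{p\in\PP_0,\,|p|=k}\|(U[p]u)'\|^2\leq C .
\]
Since $\hat\psi(\omega)^2\leq C|\omega|$, we have $\sum_{j\leq0}(2-j)^2\hat\psi_j(\omega)^2\leq C|\omega|$. Hence
\[
\sum_{p\in\PP_0,\,|p|=k}\ \sum_{j\leq0}(2-j)^2\|U[p]u\star\psi_j\|^2\leq C\sum_{p\in\PP_0,\,|p|=k}\|U[p]u\|\,\|(U[p]u)'\|\leq Ca^{-k}.
\]
By norm preservation, the paths that begin with $p+(j)$ have total weight $\|U[p]u\star\psi_j\|^2$. The left side is therefore the second moment of $(2-j_{k+1})1_{m>k}$. Minkowski's inequality bounds the $L^2$ norm of the sum by $C\sum_ka^{-k/2}<\infty$. \qed

\subsection{Proof of Lemma \ref{lem:refine}}

By \eqref{eq:info}, we must bound $H(q|p_J)-H(q|p_J,x)$, where $p_{J+n}=p_J+q$. After a dilation, we may assume $J=0$ and $I=[0,1)$.

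Given $(x,p_0)$, let $y=U[p_0]Y_I/\|S_0[p_0]Y_I\|$, so that $y\geq0$ and $\|y\star\phi\|=1$. The conditional law of $q$ is $b_q(y)^2$, where
\[
b(y)=\big(\|S_n[q]y\|\big)_{q\in\QQ_{0,n}} .
\]
By \eqref{eq:split}, $\|b(y)-b(z)\|\leq\|(y-z)\star\phi\|$.

For $R\geq1$, let $\mathcal K_R$ be the set of nonnegative $y\in L^2(\R)$ such that $\|y\star\phi\|=1$ and $\int|t|\,|y\star\phi(t)|^2dt\leq R$. By \eqref{eq:decay} and Lemma \ref{lem:shift}, the corresponding functions $y\star\phi$ are bounded in $H^1$. They are also tight, so they form a totally bounded subset of $L^2(\R)$. We can thus find $y_1,\dots,y_M\in\mathcal K_R$ such that every $y\in\mathcal K_R$ satisfies
\[
\|(y-y_{i(y)})\star\phi\|^2\leq1/R
\]
for some index $i(y)$. The number $M$ depends on $R$, but not on $n$ or $Y$.

By \eqref{eq:tail}, $\E\int|t|\,|S_0Y_I|^2\leq C$. Markov's inequality gives $\mu_I(y\notin\mathcal K_R)\leq C/R$. Let $G$ be the event that $y\in\mathcal K_R$ and $b_q(y)\leq2b_q(y_{i(y)})$. When the latter inequality fails, $b_q(y)^2\leq4(b_q(y)-b_q(y_{i(y)}))^2$. So $\mu_I(G^c)\leq C/R$.

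Let $\kappa(q)=\prod_{l<n}\kappa_l(q_l)$, whose total mass is at most $1$. By Lemma \ref{lem:cost}, $\E_{\mu_I}\log^2\kappa(q)\leq B^2n^2$. We set
\[
\kappa^*(q)=\frac12\kappa(q)+\frac1{2M}\sum_{i=1}^Mb_q(y_i)^2 .
\]
By Gibbs' inequality, $H(q|p_0)\leq-\E_{\mu_I}\log\kappa^*(q)$. The ratio $b_q(y)^2/\kappa^*(q)$ is at most $8M$ on $G$, and at most $2/\kappa(q)$ everywhere. The Cauchy--Schwarz inequality gives
\[
H(q|p_0)-H(q|p_0,x)\leq\E_{\mu_I}\log\frac{b_q(y)^2}{\kappa^*(q)}\leq\log(8M)+Bn\sqrt{C/R} .
\]
It remains to choose $R$ such that $B\sqrt{C/R}\leq\epsilon$. \qed

\subsection{Proof of Lemma \ref{lem:double}}

Let $h_2(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$, which is at most $2\sqrt{\delta(1-\delta)}$. We need a continuity property of conditional entropy, in the style of Alicki and Fannes \cite{af}.

\begin{lem}\label{lem:continuity}
Let $\mu,\mu'$ be two laws of a pair $(z,q)$, where $q$ takes countably many values, and let $\delta$ be their total variation distance. Let $\kappa$ be a probability such that $\E\log^2\kappa(q)\leq B^2$ under both laws. Then $|H_\mu(q|z)-H_{\mu'}(q|z)|\leq(B+2)\sqrt\delta$.
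\end{lem}

\begin{proof}
Write $\mu=(1-\delta)\nu_0+\delta\nu_1$ and $\mu'=(1-\delta)\nu_0+\delta\nu_2$, where the $\nu_i$ are probabilities. Revealing the component of the mixture lowers the conditional entropy by at most $h_2(\delta)$, so
\[
0\leq H_\mu(q|z)-(1-\delta)H_{\nu_0}(q|z)\leq\delta H_{\nu_1}(q|z)+h_2(\delta).
\]
As $\delta\nu_1\leq\mu$, Gibbs' inequality and Cauchy--Schwarz give $\delta H_{\nu_1}(q|z)\leq\delta\,\E_{\nu_1}|\log\kappa(q)|\leq B\sqrt\delta$. The same bounds hold for $\mu'$.
\end{proof}

Set $T=2^J$, $I^-=[-T,0)$, $I^+=[0,T)$ and $W=I^-\cup I^+$. Write $\gamma=\gamma_J(Y)$, which belongs to $[0,1]$. Let $\nu$ be the law obtained by drawing a uniform sign $s$, then $(x,p_L)$ according to $\mu_{I^s}$. We denote by $\II_\nu$ the quantity \eqref{eq:info} computed under $\nu$. Finally, let
\[
u=A_LY_{I^-},\qquad v=A_LY_{I^+},\qquad w=A_LY_W .
\]
By \eqref{eq:monotone}, $\E\langle u,v\rangle\leq T\gamma$.

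\smallskip\noindent\textit{Step 1: forgetting the side costs $\log2$.} By stationarity, the law of $p_L$ is the same under $\mu_{I^-}$, $\mu_{I^+}$ and $\nu$, and $H_\nu(p_L|p_0,x,s)$ equals $H_{\mu_{I^+}}(p_L|p_0,x)$. The chain rule gives
\[
\II_\nu=\II(J,L)-H_\nu(s|x,p_0)+H_\nu(s|x,p_L).
\]
The last term is small:
\[
H_\nu(s|x,p_L)=\E\sum_p\frac{u_p^2+v_p^2}{2T}\,h_2\Big(\frac{u_p^2}{u_p^2+v_p^2}\Big)\leq\frac{\E\langle u,v\rangle}T\leq\gamma .
\]
For the middle term, Lemma \ref{lem:local}, the ergodic theorem and dominated convergence show that
\[
\sum_{p\in\PP_0}\E\,\Big|\frac1T\|S_0[p]Y_{I^\pm}\|^2-\E|S_0[p]Y(0)|^2\Big|\to0\qquad\text{when }J\to\infty .
\]
So the law of $(s,x,p_0)$ is within $o(1)$ of a law under which $s$ is uniform and independent of $(x,p_0)$. By Lemma \ref{lem:continuity}, $H_\nu(s|x,p_0)=\log2-\eta_J$, where $\eta_J\to0$ and does not depend on $L$. Hence
\begin{equation}\label{eq:mixture}
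\II_\nu\leq\II(J,L)-\log2+\gamma+\eta_J .
\end{equation}

\smallskip\noindent\textit{Step 2: the long piece is close to the mixture.} Let $\delta_l$ be the total variation distance between the laws of $(x,p_l)$ under $\mu_W$ and under $\nu$. It is nondecreasing in $l$.

We have $\|w\|^2=\|u\|^2+\|v\|^2$. By \eqref{eq:piece}, $\langle w,u\rangle\geq\|u\|^2$ and $\langle w,v\rangle\geq\|v\|^2$. So $\|w-u-v\|^2\leq2\langle u,v\rangle$, and
\[
\delta_L=\frac1{4T}\,\E\sum_p|w_p^2-u_p^2-v_p^2|\leq\frac1{4T}\,\E\big(\|w-u-v\|\,\|w+u+v\|+2\langle u,v\rangle\big)\leq C\sqrt\gamma .
\]

For $l\leq J$, there is a second bound. By Lemma \ref{lem:local}, the square roots of the two densities of $(x,p_l)$ are both within $C2^{(l-J)/6}$, in $L^2(\mathbb P;\ell^2)$, of the vector $\big((2T)^{-1/2}\|1_WS_l[p]Y\|\big)_{p\in\PP_l}$. Thus $\delta_l\leq C2^{(l-J)/6}$. Taking the geometric mean of the two bounds, we get $\sqrt{\delta_l}\leq C\gamma^{1/8}2^{(l-J)/24}$ for $l\leq J$.

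We now apply Lemma \ref{lem:continuity} to each entropy in the sum \eqref{eq:info}. Its hypothesis holds under $\mu_W$ and $\nu$ by Lemma \ref{lem:cost}. We obtain
\[
|\II(J+1,L)-\II_\nu|\leq2(B+2)\sum_{l=1}^L\sqrt{\delta_l}\leq C(L-J+1)\,\gamma^{1/8}.
\]
Together with \eqref{eq:mixture}, this proves the lemma. \qed

\end{document}
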